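# Realizing Delaunay Triangulations in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the problem of constructing a planar point set with a prescribed Delaunay triangulation. We show that whenever a triangulation with $n$ vertices is realizable, a realization with integer coordinates of $O(n^2)$ bits exists and can be found in polynomial time. The best previous algorithm takes time $n^{O(n)}$. The number of bits is optimal: for some realizable triangulations, the ratio of the largest to the smallest distance is $2^{\Omega(n^2)}$ in every realization. This answers questions of Hiroshima, Miyamoto and Sugihara and of Agrawal, Saurabh and Zehavi. The algorithm minimizes the potential of Luo's combinatorial Yamabe flow over all PL conformal classes at once.

## §1. Introduction

**1.1.** Computing the Delaunay triangulation of a finite planar set is a classical task. This paper concerns the inverse problem: given a combinatorial triangulation, find points of which it is the Delaunay triangulation. By stereographic projection, this amounts to inscribing a simplicial 3-polytope of given type in a sphere.

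Whether such points exist can be decided in polynomial time ([HRS], [Ri1], [HMS]). These tests do not produce the points, and Hiroshima, Miyamoto and Sugihara [HMS] asked for an algorithm which does. Efficient constructions are known when all vertices lie on the boundary [Di1]. In general, Agrawal, Saurabh and Zehavi [ASZ] gave an algorithm with running time $n^{O(n)}$ and integer output. They asked whether polynomial time is possible, whether the integers must sometimes be exponentially large, and whether they may even need exponentially many digits. The efficient construction is also recorded as unresolved in [SCM, CG72]. We answer all three questions.

**1.2.** Let $T$ be a simplicial triangulation of the disk with $n$ vertices. A *realization* of $T$ is a placement of its vertices in the plane with two properties:

- it extends to a homeomorphism from $T$ onto a convex polygon which is affine on each triangle;
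- the closed circumdisk of each triangle contains no further vertex.

Thus $T$ is the unique Delaunay triangulation of the image points. The *spread* of a realization is the ratio of the largest to the smallest distance between two of its vertices.

**Theorem 1.1.** *If $T$ has a realization, then it has one whose coordinates are integers of absolute value at most $2^{48n^2}$.*

**Theorem 1.2.** *There is a deterministic algorithm, using a number of bit operations polynomial in $n$, which either reports that $T$ has no realization or outputs a realization as in theorem 1.1.*

The quadratic exponent is necessary, even for real coordinates.

**Theorem 1.3.** *For each $k\geq 8$ there is a realizable triangulation with $n=98k+105$ vertices all of whose realizations have spread at least $2^{k(k-8)}$.*

So the smallest square grid on which all realizable triangulations with at most $n$ vertices can be realized has side $2^{\Theta(n^2)}$.

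Call a triangulated sphere *inscribable* if it is the boundary complex of a convex polytope with all vertices on the unit sphere.

**Corollary 1.4.** *Given an inscribable triangulated sphere with $n$ vertices, one can compute in polynomial time an inscribed polytope of that type with rational coordinates of $O(n^2)$ bits. There is $c>0$ such that, for infinitely many $n$, some inscribable type has two vertices within distance $2^{-cn^2}$ in every inscribed realization.*

**1.3.** Theorems 1.1 and 1.2 rest on an idea of Luo [Lu1]. He changes a piecewise linear (PL) metric conformally by multiplying the length of each edge $v_iv_j$ by $e^{w_i+w_j}$. On a triangle with angles $\theta_i$, he shows that the form $\sum (a_i-\theta_i)\,dw_i$ is closed and has a locally convex primitive. He controls the growth of this primitive by taking the constants $a_i$ to be the angles of a triangle. The sum of the primitives over all triangles is a potential whose gradient is the curvature.

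Within one conformal class, the flow of this potential may collapse a triangle and force a change of triangulation. Our triangulation must not change. However, any two metrics on a single triangle are conformal, so Luo's primitive is a function of the three side lengths. The sum is therefore defined on all PL metrics, and we minimize it over all of them, with reference angles $a_i$ supplied by a linear program. Stationarity within the conformal class makes the minimizer flat. Stationarity in the remaining directions makes it nondegenerate and Delaunay.

The linear program can have an exponentially small margin, and the minimizer can shrink by the corresponding factor linearly many times. This accounts for the exponent $n^2$. The examples of theorem 1.3 force both effects.

**1.4.** As in [ASZ], our Delaunay condition is strict. Prescribing that certain vertices be cocircular adds equations which rounding does not preserve, and we do not treat that case.

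**Question.** *Can every inscribable 3-polytope, simplicial or not, be inscribed with rational coordinates of polynomial length?*

The examples of theorem 1.3 have many separating triangles. We do not know the correct grid size when there are none.

**1.5.** The fact that the linear conditions of 2.2 imply realizability is due to Rivin [Ri1], who maximizes a hyperbolic volume. The function used here is the Legendre dual of his. Its expression in edge lengths and its convex extension beyond the triangle inequalities are found in [BPS] and [Lu2]. Such variational principles are well known to give numerical methods ([BS], [KSS]), and Mohar [Mo] gave a polynomial time approximation algorithm for circle packings. The new points in §3 and §4 are the precision estimates, which turn approximate minimization into an exact polynomial time algorithm.

In §5 we use Rivin's inequalities [Ri2]. Their relation to Hamiltonian cycles and toughness was developed in [Di2] and [DS], and inscribability under stacking was studied in [GZ]. Their non-strict version is the subtour relaxation of the traveling salesman problem, whose vertices can have exponentially small coordinates [Pr]. We need something different: a system which is strictly feasible, but in which *every* solution is exponentially close to equality on many nested cuts.

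**1.6.** Section 2 collects the facts about triangles and angles. Theorem 1.1 is proved in §3 and theorem 1.2 in §4. Theorem 1.3 and corollary 1.4 are proved in §5. Appendix A treats the evaluation of the potential, and appendix B contains two finite verifications.

## §2. Euclidean Triangles and Angle Structures

**2.1.** Let $y\in\mathbf R^3$ and $\{i,j,k\}=\{1,2,3\}$. If $e^{y_1},e^{y_2},e^{y_3}$ satisfy the strict triangle inequalities, we call $y$ *nondegenerate*, and let $\theta_i(y)$ be the angle opposite the side of length $e^{y_i}$. If $e^{y_i}\geq e^{y_j}+e^{y_k}$, put $\theta_i=\pi$ and $\theta_j=\theta_k=0$. The functions $\theta_i$ are continuous on $\mathbf R^3$. Define
$$f(y)=\sum_{i=1}^3\big(\theta_iy_i+\Lambda(\theta_i)\big),\qquad \Lambda(\theta)=-\int_0^\theta\log(2\sin t)\,dt .$$

The following lemma is essentially theorem 2.1 and corollary 2.3 of [Lu1], together with the extension from [BPS].

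**Lemma 2.1.** *(a) At a nondegenerate point,*
$$d\theta_i=\cot\theta_k\,(dy_i-dy_j)+\cot\theta_j\,(dy_i-dy_k).\tag{2.1}$$
*The symmetric matrix $[\partial\theta_i/\partial y_j]$ annihilates $(1,1,1)$, and its other two eigenvalues are at least $\frac12\min_i\sin\theta_i$.*

*(b) The function $f$ is $C^1$ and convex on $\mathbf R^3$, and $\partial f/\partial y_i=\theta_i$.*

*(c) Suppose $a_i>0$ and $\sum a_i=\pi$. Then $f(y)-\sum a_iy_i$ is constant along the direction $(1,1,1)$, is bounded below, and tends to infinity as $\max y_i-\min y_i\to\infty$.*

**Proof.** Formula (2.1) is the derivative of the cosine law. The two remaining eigenvalues have product $3\sum_{i<j}\cot\theta_i\cot\theta_j=3$. Their sum $2\sum\cot\theta_i$ is positive and at most $6/\min\sin\theta_i$. This gives (a).

At a nondegenerate point, $y_i-\log(2\sin\theta_i)$ is independent of $i$ by the sine law, and $\sum d\theta_i=0$. Hence $df=\sum\theta_i\,dy_i$ there. On each of the three disjoint convex regions $e^{y_i}\geq e^{y_j}+e^{y_k}$ we have $f=\pi y_i$. Since $f$ and the $\theta_i$ are continuous across the smooth boundaries of these regions, $f$ is $C^1$ with the stated gradient. Its Hessian is positive semi-definite off the boundaries, and a generic line meets the boundaries in finitely many points. This gives (b).

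The function in (c) descends to a convex function on $\mathbf R^3/\mathbf R(1,1,1)$. It has a critical point at $y_i=\log\sin a_i$, where its Hessian is positive definite. A convex function with a strict minimum is proper. QED

**2.2.** Let $m$ be the number of triangles of $T$, so $m\leq 2n-5$. An *angle structure of margin $\varepsilon$* assigns a number $a\geq\varepsilon$ to each corner of each triangle, subject to these conditions:

1. The numbers in each triangle sum to $\pi$.
2. The numbers at each interior vertex sum to $2\pi$.
3. The numbers at each boundary vertex sum to at most $\pi-\varepsilon$.
4. The two numbers opposite each interior edge sum to at most $\pi-\varepsilon$.

A *PL metric* is an assignment of lengths to the edges which satisfies the strict triangle inequalities on each triangle.

**Lemma 2.2.** *If the angles of a PL metric form an angle structure of positive margin, then its development in the plane is a realization with strictly convex boundary. Conversely, a realizable $T$ has an angle structure of positive margin.*

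**Proof.** By condition 2, the disk develops into the plane by a map which is an orientation preserving isometry on each triangle. By condition 3 and the Gauss–Bonnet formula, the boundary turns left at each vertex, with total turning $2\pi$. It therefore runs once around a strictly convex polygon. Counting degrees shows that the development is a homeomorphism onto this polygon.

Delaunay's lemma (see [Ed]) states that if the two angles opposite each interior edge of a triangulated convex polygon sum to less than $\pi$, then no closed circumdisk contains a further vertex. So the development is a realization.

Conversely, the angles of a realization satisfy all the conditions for small $\varepsilon>0$, except that a boundary sum may equal $\pi$. Move the vertices on each side of the polygon onto a circular arc which bulges slightly outward. This corrects the boundary sums and keeps the other strict inequalities. QED

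**Lemma 2.3.** *If $T$ has an angle structure of positive margin, then it has one of margin $\varepsilon$ with $\sin\varepsilon\geq 2^{-4m}$. In polynomial time one can decide whether this is the case, and find such a structure with all angles rational multiples of $\pi$.*

**Proof.** Maximize $\varepsilon/\pi\geq0$ by linear programming in the $3m+1$ variables $a/\pi$ and $\varepsilon/\pi$. The feasible set is bounded, the right hand sides are integers, and all coefficients are $0$ or $\pm1$. Each angle occurs in at most four constraints. By Hadamard's inequality, every minor of order $3m+1$ has absolute value at most $2^{3m}\sqrt{3m+1}\leq2^{4m}$.

By Cramer's rule at an optimal vertex, a positive optimum is at least $2^{-4m}$. Since $\varepsilon\leq\pi/3$, we have $\sin\varepsilon\geq\varepsilon/\pi$. QED

## §3. A Proof of Theorem 1.1

**3.1.** Fix an angle structure $a$ as in lemma 2.3, and put
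$$\mu=2^{-4m^2},\qquad\text{so that}\qquad \mu\leq(\sin\varepsilon)^m\leq\varepsilon .$$
Let $E$ be the set of edges. For a triangle $\sigma$ and an edge $e$ of $\sigma$, write $a_e^\sigma$ and $\theta_e^\sigma$ for the values at the corner opposite $e$. For $y\in\mathbf R^E$ define
$$\Phi(y)=\sum_\sigma\Big(f(y|_\sigma)-\sum_{e\subset\sigma}a_e^\sigma y_e\Big).\tag{3.1}$$

By lemma 2.1, $\Phi$ is convex and $C^1$, and it is unchanged when a constant is added to $y$. Fix an edge $e_0$ and normalize $y_{e_0}=0$. Any edge is joined to $e_0$ by a chain of at most $m$ adjacent triangles. Hence $\Phi$ is proper by lemma 2.1(c), and it has a minimum point $y^*$. At this point, for every edge $e$,
$$\sum_{\sigma\supset e}(\theta_e^\sigma-a_e^\sigma)=0 .\tag{3.2}$$

It follows that every angle at $y^*$ is at most $\pi-\varepsilon$. So no triangle is degenerate, and $\ell_e=e^{y_e^*}$ is a PL metric.

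Next apply Luo's conformal change at a vertex $v$, that is, add $w$ to $y_e$ for all edges at $v$. The derivative of $\Phi$ in $w$ is the sum of $a-\theta$ over the corners at $v$, and it vanishes at $y^*$. Thus $\theta$ and $a$ have the same sum at every vertex.

Together with (3.2), this shows that the angles of $\ell$ satisfy conditions 1–4 of 2.2 with the same $\varepsilon$. By lemma 2.2, $\ell$ develops to a realization $z$. We place the ends of $e_0$ at $0$ and $1$.

**3.2.** The angles of $\ell$ can be much smaller than $\varepsilon$. The next lemma bounds them.

**Lemma 3.1.** *Every angle of $\ell$ satisfies $\sin\theta\geq\mu$, and $\mu\leq\ell_e\leq1/\mu$ for every edge $e$.*

**Proof.** Order the triangles $\sigma_1,\dots,\sigma_m$ so that their circumradii satisfy $R_1\geq\dots\geq R_m$. Fix $j<m$ and let $A=\{\sigma_1,\dots,\sigma_j\}$.

The sum of $\theta-a$ over all corners of triangles in $A$ is zero. By (3.2), the corners opposite boundary edges, or opposite edges shared by two triangles of $A$, contribute zero in total. The remaining corners form a non-empty set. So there is an edge $e$, shared by some $\sigma_p\in A$ and some $\sigma_q\notin A$, with $\theta_e^{\sigma_p}\geq a_e^{\sigma_p}$. This angle lies in $[\varepsilon,\pi-\varepsilon]$. By the sine law,
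$$2R_j\sin\varepsilon\leq 2R_p\sin\theta_e^{\sigma_p}=\ell_e\leq2R_q\leq2R_{j+1}.$$
Therefore $R_m\geq R_1(\sin\varepsilon)^{m-1}$.

By (3.2) again, every edge $e$ has an opposite angle in $[\varepsilon,\pi-\varepsilon]$. Hence
$$2R_1\geq\ell_e\geq2R_m\sin\varepsilon\geq2R_1\mu .$$
The sine law and $\ell_{e_0}=1$ now give both assertions. QED

**3.3.** Let $M=20n/\mu^2$, which is an integer.

**Lemma 3.2.** *If each vertex of $z$ is moved by at most $1/M$, the result is a realization with strictly convex boundary.*

**Proof.** An edge vector has length at least $\mu$ and changes by at most $2/M$. Its direction therefore changes by at most $\pi/(M\mu)$. So each oriented angle changes by less than $\mu/(3n)$.

The angles were in $[\mu,\pi-\mu]$, so all triangles stay positively oriented. Each sum in conditions 2, 3 and 4 has fewer than $n$ terms, and changes by less than $\mu/3\leq\varepsilon/3$. The sum at an interior vertex is a multiple of $2\pi$, so it is still $2\pi$. The new points thus form the development of a PL metric to which lemma 2.2 applies. QED

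By lemma 3.1, all vertices of $z$ lie within distance $n/\mu$ of the origin. Multiply them by $M$ and round to the nearest integer points. By lemma 3.2 this is a realization. Its coordinates have absolute value at most
$$21n^2\mu^{-3}=21n^2\,2^{12m^2}\leq2^{48n^2}.$$
This proves theorem 1.1. QED

## §4. A Proof of Theorem 1.2

**4.1.** We first show that a point at which $\Phi$ is almost minimal is close to $y^*$.

**Lemma 4.1.** *Let $0<s\leq\mu^2/16$. Suppose $y_{e_0}=0$ and*
$$\Phi(y)-\Phi(y^*)<\frac{\mu s^2}{16m^2}.\tag{4.1}$$
*Then $\|y-y^*\|_\infty<s$, and corresponding angles at $y$ and $y^*$ differ by at most $8s/\mu$.*

**Proof.** Consider a segment $y^*+t\xi$, $0\leq t\leq1$, with $\xi_{e_0}=0$ and $\|\xi\|_\infty\leq s$. As long as all sines are at least $\mu/2$, formula (2.1) gives
$$|d\theta/dt|\leq8s/\mu\leq\mu/2 .$$
By lemma 3.1 and continuity, both bounds hold on the whole segment.

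Suppose $\|\xi\|_\infty=s$. Following a chain of triangles from $e_0$, we find a triangle on two of whose edges $\xi$ differs by at least $s/m$. On that triangle, the component of $\xi$ orthogonal to $(1,1,1)$ has squared length at least $s^2/(2m^2)$. By lemma 2.1(a), the second derivative of $\Phi$ along the segment is at least $\mu s^2/(8m^2)$. Hence
$$\Phi(y^*+\xi)-\Phi(y^*)\geq\frac{\mu s^2}{16m^2}.$$
By convexity the same inequality holds whenever $\|\xi\|_\infty\geq s$. So (4.1) implies $\|y-y^*\|_\infty<s$, and the bound on the angles follows from the first paragraph. QED

**4.2.** We use the ellipsoid method in the following form [GLS, theorem 4.3.13]. Let $\Psi$ be a convex function on $\mathbf R^N$, given by an oracle which evaluates it at rational points to any requested accuracy. Let $R\geq1$ and $0<\delta<1$ be rational. Then one can find a rational point $y$ with
$$\Psi(y)\leq\min_{[-R,R]^N}\Psi+\delta$$
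in oracle time polynomial in $N$ and in the encoding lengths of $R$ and $\delta$. Appendix A provides a polynomial time oracle for $\Phi$.

The algorithm has four steps.

1. Solve the linear program of lemma 2.3. If there is no positive margin, report that $T$ has no realization. This is correct by lemma 2.2.
2. Put $s=\mu^4/(3200n^3)$, and find a rational $y$ with $y_{e_0}=0$ which satisfies (4.1). By lemma 3.1 we may take $R=4m^2$. The required accuracy is $2^{-O(n^2)}$.
3. Compute approximate positions of the vertices from the lengths $e^{y_e}$ and the angles $\theta(y)$.
4. Multiply these positions by $M$ and round to integer points.

To carry out step 3, express the direction of each edge as a multiple of $\pi$ plus a signed sum of at most $m$ angles, along a chain of triangles from $e_0$. Express each vertex as a sum of fewer than $n$ edge vectors. At $y^*$ these expressions give $z$ exactly.

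By lemmas 3.1 and 4.1, using $y$ instead of $y^*$ changes each edge vector by at most
$$\frac1\mu\Big(2s+\frac{8ms}{\mu}\Big)\leq\frac{20ns}{\mu^2}.$$
So each vertex moves by at most $20n^2s/\mu^2=1/(8M)$. We evaluate the expressions with a further error of at most $1/(8M)$, which takes polynomial time.

The rounding in step 4 adds at most $1/(\sqrt2M)$ at the original scale. The total displacement is less than $1/M$. By lemma 3.2 the output is a realization, and it obeys the size bound of 3.3. QED

## §5. Proofs of Theorem 1.3 and Corollary 1.4

**5.1.** Let $S$ be a simplicial triangulation of the sphere with vertex set $V$, and let $x$ be a non-negative function on its edges. For disjoint sets $A,A'\subset V$, let $x(A,A')$ be the sum of $x$ over the edges joining them. Put $x(\partial A)=x(A,V\setminus A)$.

We call $x$ a *weight* if $x(\partial\{v\})=2$ for every vertex $v$, and $x(\partial A)\geq2$ for every non-empty proper subset $A$. The *excess* of $A$ is
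$$D(A)=x(\partial A)-2 .$$
A weight is *strict* if it is positive on all edges and $D(A)>0$ whenever $2\leq|A|\leq|V|-2$.

Since $x(\partial(A\cup\{v\}))=x(\partial A)+2-2x(v,A)$, every weight satisfies
$$x(v,A)\leq1+\tfrac12D(A)\qquad\text{if }v\notin A\text{ and }A\cup\{v\}\neq V.\tag{5.1}$$
In particular $x\leq1$ on every edge.

An inscribed polytope is an ideal polyhedron in the Klein model of hyperbolic space.

**Rivin's Theorem** ([Ri2], [HRS]). *The sphere $S$ is inscribable if and only if it has a strict weight. For any inscribed polytope of type $S$, the exterior hyperbolic dihedral angles, divided by $\pi$, form a strict weight.*

Rivin states the inequalities for simple closed curves in the dual graph. The form above is equivalent, because every edge cut is a disjoint union of such curves.

We also use the standard dictionary given by stereographic projection (see [Ri1], [DS]). Let $S-v$ be the disk obtained by deleting the open star of a vertex $v$. Projection from $v$ identifies inscribed polytopes of type $S$ with realizations of $S-v$ having strictly convex boundary. The exterior angle of the boundary polygon at a neighbor $u$ of $v$ is $\pi x_{uv}$, where $x$ is the weight of the polytope. Projections from different vertices differ by Möbius transformations.

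**5.2.** To *glue* two spheres $S'$ and $S''$, remove a face from each and identify the two boundaries to a triangle $\Delta$. Given weights $x'$ and $x''$, define $x=x'+x''-1$ on the edges of $\Delta$, and keep the old values elsewhere.

**Lemma 5.1.** *(a) If $x'+x''\geq1$ on the edges of $\Delta$, then $x$ is a weight. If $x'$ and $x''$ are strict and $x'+x''>1$ on these edges, then $x$ is strict.*

*(b) Suppose $S'$ and $S''$ are inscribable, and on each edge of $\Delta$ either $x'+x''>1$ or $x'=1$. Then the glued sphere is inscribable.*

**Proof.** Let $A$ be a non-empty proper set of vertices. Passing to the complement, assume that it contains at most one vertex of $\Delta$. Let $A'$ and $A''$ be its parts in $S'$ and $S''$.

If $A$ contains a vertex of $\Delta$, then $x(\partial A)=x'(\partial A')+x''(\partial A'')-2$, and both parts are non-empty. Otherwise $x(\partial A)=x'(\partial A')+x''(\partial A'')$. In both cases $x(\partial A)\geq2$, with equality when $A$ is a single vertex.

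Now let both weights be strict and $|A|\geq2$. Each part omits at least two vertices of its sphere. If one part has at least two elements, then $x(\partial A)>2$. If not, $A$ consists of one vertex on each side of $\Delta$, and $x(\partial A)=4$. This proves (a).

On an inscribable sphere every weight is a limit of strict weights, as one sees by taking convex combinations with a strict weight. For (b), first replace $x''$ by a nearby strict weight. Then $x'+x''>1$ on all three edges. Now replace $x'$ by a nearby strict weight and apply (a). QED

**5.3.** A *block* is a triangulated sphere with two marked faces, the *entrance* and the *exit*, each with ordered vertices. Blocks are joined by gluing an exit to an entrance, respecting the orders. The *trace* of $x$ on an ordered face $(u,v,w)$ is $(x_{uv},x_{uw},x_{vw})$. To *stack* a vertex on a face is to glue a tetrahedron there.

The block $B$ is built from the bipyramid with apexes $c,r$ over the pentagon $a,b,p,q,s$. Stack vertices $l_1,l_2,l_3,l_4$ on the faces $cbp$, $cqs$, $rpq$, $rsa$ respectively. The entrance is $(a,b,c)$ and the exit is $(c,p,q)$.

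The block $L$ is built from the octahedron with entrance $(a_1,a_2,a_3)$ and exit $(b_1,b_2,b_3)$, in which $a_i$ is adjacent to $b_i$ and $b_{i+1}$. Indices are taken mod 3. Stack $w_i$ on $a_ib_ib_{i+1}$. Then stack $v_i$ on $a_ib_iw_i$ and $v_i'$ on $a_ib_{i+1}w_i$.

The next two lemmas are verified in appendix B.

**Lemma 5.2.** *The block $B$ is inscribable, and it has weights with the following traces.*

| weight | entrance | exit |
|---|---|---|
| $P_1$ | $(1,1,0)$ | $(0,0,1)$ |
| $P_2$ | $(1,1,0)$ | $(0,1,0)$ |
| $P_3$ | $(\frac12,0,0)$ | $(\frac12,0,1)$ |
| $P_4$ | $(1,0,0)$ | $(0,\frac12,1)$ |

**Lemma 5.3.** *The block $L$ is inscribable, and it has weights with the following traces.*

| weight | entrance | exit |
|---|---|---|
| $Q_1$ | $(\frac12,\frac12,\frac12)$ | $(\frac38,\frac38,\frac38)$ |
| $Q_2$ | $(\frac23,\frac23,\frac23)$ | $(\frac13,\frac13,\frac13)$ |
| $Q_3$ | $(1,\frac12,\frac12)$ | $(\frac13,\frac13,\frac13)$ |

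*Moreover, $Q_2$ equals $1$ on $v_iw_i$ and $v_i'w_i$, equals $\frac45$ on $b_iv_i$, and equals $\frac8{15}$ on $b_{i+1}v_i'$.*

**5.4.** The block $B$ halves the excess, and the block $L$ does not increase it.

To state this, suppose a sphere is glued to the exit of a block, and possibly another to its entrance. For $L$ we also allow further gluings inside the triangles $a_ib_ib_{i+1}$. Let $I$ be the set of vertices strictly beyond the exit. Let $J\supset I$ be the set of vertices strictly on the same side of the entrance as $I$.

**Lemma 5.4.** *For every weight on the resulting sphere, $D(I)\leq\min(1,\frac12D(J))$ if the block is $B$, and $D(I)\leq D(J)$ if the block is $L$.*

**Proof.** In $B$, each of $l_1,l_2,l_3$ has degree three, and two of its neighbors lie in $\{c,p,q\}$. Its third edge has weight at most 1, so its edges to $\{c,p,q\}$ have total weight at least 1. All edges leaving $I$ also end in $\{c,p,q\}$. Adding the weights at $p$, at $q$, and from $c$ into $J$, we get
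$$x(c,J)+4\geq x(\partial I)+3 .$$
Thus $D(I)\leq x(c,J)-1$. Now use $x(c,J)\leq2$ and (5.1).

In $L$, let $C_i$ be the set of vertices strictly inside $a_ib_ib_{i+1}$. Every edge leaving $I$ or some $C_i$ ends at a vertex of the octahedron. Those ending at some $a_j$ are counted in $x(\partial J)$. Those ending at some $b_j$ have total weight at most 6. Hence
$$x(\partial J)+6\geq x(\partial I)+\sum_ix(\partial C_i)\geq x(\partial I)+6 .$$
QED

**5.5.** A small excess does not by itself force a small scale, since the vertices may lie close to one circle. We exclude this with a device which uses up a definite part of the weight at a vertex.

Let $G_h$ be a chain of $h$ copies of $B$. It is inscribable. To see this, start with the last copy, carrying $P_1$, and add the other copies in front one at a time. At each step lemma 5.1(b) applies with $x'=\frac12(P_3+P_4)$, whose exit trace is $(\frac14,\frac14,1)$. Lemma 5.1(a) with $x'=P_1$ then gives a weight with entrance trace $(1,1,0)$ for the next step.

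The chain $G_h$ also has a weight with exit trace
$$(0,\,2^{-h},\,1).\tag{5.2}$$
Indeed, put $(1-2^{1-j})P_1+2^{1-j}P_4$ on the $j$-th copy. Its entrance trace is $(1,1-2^{1-j},0)$ and its exit trace is $(0,2^{-j},1)$, so lemma 5.1(a) applies.

Let $(t,v,w)$ be a face of a sphere. To attach a *valve of order $h$* to this face, stack a vertex $u$ on it, and glue the exit of $G_h$ to the face $(u,v,t)$.

**Lemma 5.5.** *(a) Suppose the sphere is inscribable and has a weight $x$ with $x_{vw}=1$ and $x_{tv}>1-2^{-h}$. Then it remains inscribable when the valve is attached. The new sphere has a weight which agrees with $x$ on all old edges except $tv$ and $vw$.*

*(b) Attach the valve and make any further gluings outside $G_h$. For every weight on the result, the edges from $t$ to the other vertices of $G_h$ have total weight at least $1-2^{-h}$.*

**Proof.** Choose $\lambda$ with $1-2^{-h}<\lambda<x_{tv}$. Give the tetrahedron $tuvw$ the weight which equals $\lambda$ on $ut$ and $vw$, equals $1-\lambda$ on $uw$ and $tv$, and equals $1$ on $uv$ and $tw$. Both parts of lemma 5.1 apply, with the tetrahedron as $S'$.

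The new weight has trace $(1,\lambda,x_{tv}-\lambda)$ on $(u,v,t)$. Compare this with (5.2). The first entry is 1, and the other two sums exceed 1. So both parts of lemma 5.1 apply again, now with $G_h$ as $S''$. This proves (a).

For (b), let $I$ be the set of vertices outside $G_h$. Lemma 5.4, applied $h$ times, gives $D(I)\leq2^{1-h}$. By (5.1), $x(t,I)\leq1+2^{-h}$. The total weight at $t$ is 2, and the claim follows. QED

**5.6.** We now construct the examples. Start from a tetrahedron with constant weight $\frac23$, and take any face as its entrance. Add blocks in the order listed below, each time gluing the exit of the new block to the current entrance.

| blocks added | weight used in lemma 5.1(b) | weight used in lemma 5.1(a) | new entrance trace |
|---|---|---|---|
| $k+1$ copies of $L$ | $Q_1$ | $Q_2$ | $(\frac23,\frac23,\frac23)$ |
| one copy of $L$ | $Q_1$ | $Q_3$ | $(1,\frac12,\frac12)$ |
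| one copy of $B$ | $\frac25P_2+\frac3{10}(P_3+P_4)$ | $\frac12(P_1+P_2)$ | $(1,1,0)$ |
| $k-1$ copies of $B$ | $\frac12(P_3+P_4)$ | $P_1$ | $(1,1,0)$ |

The weights in the second column show that the sphere stays inscribable. In the third row the exit trace of this weight is $(\frac3{20},\frac{11}{20},\frac35)$. The weights in the third column extend the weight already constructed.

Name the copies of $L$ as $L_0,L_1,\dots,L_{k+1}$, beginning with the one which carries $Q_3$. In each $L_j$ with $j\geq1$, and for each $i$, attach a valve of order 2 to $(b_i,v_i,w_i)$ and a valve of order 1 to $(b_{i+1},v_i',w_i)$. We have $\frac45>\frac34$ and $\frac8{15}>\frac12$, and different valves alter different edges. By lemma 5.5(a), the resulting sphere $S_k$ is inscribable.

A copy of $B$ adds 8 vertices, a copy of $L$ adds 12, and a valve of order $h$ adds $8h+1$. So the number of vertices of $S_k$ is
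$$4+12(k+2)+8k+78(k+1)=98k+106 .$$

Let $I_j$ be the set of vertices strictly beyond the exit of $L_j$. By lemma 5.4, every weight on $S_k$ satisfies
$$D(I_j)\leq2^{1-k}.\tag{5.3}$$
For $j\geq1$, each exit vertex $b_i$ of $L_j$ carries one valve of each order. By lemma 5.5(b),
$$x(b_i,I_j)\leq2-\tfrac34-\tfrac12=\tfrac34 .\tag{5.4}$$

**5.7.** Fix any inscribed polytope of type $S_k$ with $k\geq8$, and let $x$ be its weight. We turn (5.3) and (5.4) into a separation of scales.

**Lemma 5.6.** *Let $j\geq1$. For vertices $z,z'\in I_j$ and $\omega,\omega'\notin I_j$,*
$$\frac{|z-z'|\,|\omega-\omega'|}{|z-\omega|\,|z'-\omega'|}\leq2^{8-k}.$$

**Proof.** Write $I=I_j$, $D=D(I)$ and $t_i=x(b_i,I)$. Then $t_1+t_2+t_3=2+D$. The left hand side is Möbius invariant, so we may project from $b_1$ and normalize $b_2=0$, $b_3=1$.

The edge $b_2b_3$ cuts the convex boundary polygon in two. After a reflection, $I$ lies in the open upper half-plane, and all other finite vertices lie in the closed lower half-plane. The corners of the upper polygon are $b_2$, $b_3$ and the neighbors of $b_1$ in $I$. Its exterior angles at these neighbors sum to $\pi t_1$. Hence its interior angles at $b_2$ and $b_3$ also sum to $\pi t_1$. Every $z\in I$ lies in this polygon, so the angle $A_1$ at $z$ in the triangle $zb_2b_3$ is at least $\pi(1-t_1)$.

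Define $A_2$ and $A_3$ in the same way, by projecting from $b_2$ and from $b_3$. Then $A_i\geq\pi(1-t_i)$ for each $i$. The triangles $(0,1/z,1)$ and $(0,1,z)$ are similar, so $A_2$ is the angle at $1$ in the triangle $(0,1,z)$. Likewise $A_3$ is its angle at $0$. Thus $A_1+A_2+A_3=\pi$, and by (5.4),
$$\pi/4\leq\pi(1-t_i)\leq A_i\leq\pi(1-t_i)+\pi D .$$

On the convex set of angle triples with all entries at least $\pi/4$, we have
$$\operatorname{Im}z=\frac1{\cot A_2+\cot A_3}\geq\frac12,\qquad \Big|\frac{\partial z}{\partial A_3}\Big|=\frac{\sin A_2}{\sin^2A_1}\leq2,$$
and likewise $|\partial z/\partial A_2|\leq2$. Therefore $|z-z'|\leq4\pi D\leq1$, while $|z-\omega|$ and $|z'-\omega'|$ are at least $\frac12$.

Using $|\omega-\omega'|\leq|\omega-z|+|z-z'|+|z'-\omega'|$ and (5.3), we bound the left hand side by
$$4\pi D\,(2+2+4)\leq2^{8-k}.$$
The case where $\omega$ or $\omega'$ is $\infty$ follows by passing to the limit. QED

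**5.8.** To prove theorem 1.3, let $o$ be the vertex $l_4$ of the copy of $B$ added last in the table of 5.6. Put $T_k=S_k-o$. This disk is realizable and has $98k+105$ vertices. Its boundary is a triangle, so each of its realizations is the projection from $o$ of an inscribed polytope of type $S_k$.

In such a realization, apply lemma 5.6 with $\omega'=o=\infty$ and with $\omega$ an exit vertex of $L_j$. Since $\omega\in I_{j-1}$ and $I_j\subset I_{j-1}$, we obtain
$$\operatorname{diam}I_j\leq2^{8-k}\operatorname{diam}I_{j-1},\qquad 1\leq j\leq k .$$
The set $I_k$ has more than one point. Hence the spread is at least $2^{k(k-8)}$. QED

**5.9.** To prove corollary 1.4, delete any vertex of the given sphere and apply theorem 1.2. The output has strictly convex boundary by lemma 3.2. Its inverse stereographic image, together with the pole, is the vertex set of the required polytope. These points are rational and have $O(n^2)$ bits.

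For the lower bound, let $d$ be the least distance between vertices of an inscribed polytope of type $S_k$. Projection from $o$ sends two points $X,Y$ of the unit sphere to points at distance
$$\frac{2|X-Y|}{|X-o|\,|Y-o|}.$$
For two vertices this number lies in $[d/2,\,4/d^2]$. By theorem 1.3, $8/d^3\geq2^{k(k-8)}$. QED

## Appendix A. Evaluating the Potential

We show that $f(y)$ can be computed, for rational $y$, with error $O(e^{-t})$ in time polynomial in $t$ and in the length of $y$. By (3.1) and lemma 2.3, this gives the oracle for $\Phi$ used in 4.2.

Adding a constant $s$ to all $y_i$ adds $\pi s$ to $f$, so assume $\max y_i=0$. If $y_i<0$, then $\theta_i\leq\pi/2$ and $\sin\theta_i\leq e^{y_i}$. Hence $\theta_i\leq\frac\pi2e^{y_i}$. By lemma 2.1(b), replacing each $y_i$ by $\max(y_i,-t)$ changes $f$ by at most $\pi e^{-t}$. So we may assume that all three lengths lie in $[e^{-t},1]$.

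In both the degenerate and the nondegenerate case, $\theta_i$ is the arccosine of the cosine law expression truncated to $[-1,1]$. The functions $\arccos$ and $\Lambda$ are Hölder continuous with exponent $\frac12$. Thus a polynomial number of digits of working precision suffices.

The elementary functions involved are computable in polynomial time. For $\Lambda$, use $\Lambda(\pi-\theta)=-\Lambda(\theta)$ and the expansion
$$\Lambda(\theta)=\theta-\theta\log(2\theta)+\sum_{j\geq1}\frac{\zeta(2j)}{\pi^{2j}}\cdot\frac{\theta^{2j+1}}{j(2j+1)},\qquad0\leq\theta\leq\pi/2 .$$
The $j$-th term is $O(4^{-j})$. The coefficients are rational, and can be computed from the Bernoulli numbers in polynomial time.

## Appendix B. Proofs of Lemmas 5.2 and 5.3

On a tetrahedron, any three numbers in $[0,1]$ with sum 2, placed on the three pairs of opposite edges, form a weight. It is strict if they lie in $(0,1)$.

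**The block $B$.** On the bipyramid, put $\frac35$ on the edges of the pentagon and $\frac25$ on the other edges. Each vertex has total weight 2. All degrees are at least four, so at least six edges leave any set of two or three vertices. Hence this weight is strict. The four stacked faces have no common edges, and $\frac25+\frac23>1$. Gluing tetrahedra of constant weight $\frac23$ shows that $B$ is inscribable.

The indicator function of a Hamiltonian cycle is a weight. Let $P_1$ and $P_2$ be given by the cycles
$$a,b,l_1,p,q,l_3,r,l_4,s,l_2,c\qquad\text{and}\qquad a,b,l_1,p,l_3,r,l_4,s,l_2,q,c .$$

Next suppose that two disjoint triangles are joined by three disjoint paths which cover all vertices. Put $\frac12$ on the triangles, $1$ on the paths, and $0$ elsewhere. This is the familiar half-integral point of the subtour relaxation. Each vertex has total weight 2, and every cut falls into one of three cases.

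- If it splits both triangles, it receives 1 from each.
- If it splits exactly one, it receives 1 from that triangle and crosses some path.
- If it splits neither, it crosses all three paths or crosses one path twice.

So we obtain a weight. Define $P_3$ by the triangles $cpl_1$ and $arb$, with the paths
$$(c,l_2,s,l_4,a),\qquad(p,q,l_3,r),\qquad(l_1,b).$$
Define $P_4$ by the triangles $cql_2$ and $arl_4$, with the paths
$$(c,l_1,b,a),\qquad(q,p,l_3,r),\qquad(l_2,s,l_4).$$
Reading off the values on $ab,ac,bc$ and on $cp,cq,pq$ gives lemma 5.2. QED

**The block $L$.** Let $N$ be the tetrahedron $abb'w$ with $v$ stacked on $abw$ and $v'$ stacked on $ab'w$. Then $L$ is the octahedron with a copy of $N$ glued to each face $a_ib_ib_{i+1}$. These three faces have no common edges.

To see that $N$ is inscribable, give the central tetrahedron the value $\frac45$ on $aw$ and $bb'$, and $\frac35$ elsewhere. Give the other two tetrahedra constant weight $\frac23$. All glued values are positive, the smallest being $\frac2{15}$ on $aw$.

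For $\alpha,\beta\geq0$ with $\alpha+\beta\leq1$, weight the three tetrahedra of $N$ as follows.

| tetrahedron | values on opposite pairs |
|---|---|
| $abb'w$ | $ab,\,b'w$: $1-\alpha$; $\quad ab',\,bw$: $1-\beta$; $\quad bb',\,aw$: $\alpha+\beta$ |
| $abwv$ | $ab,\,vw$: $1$; $\quad bv,\,aw$: $1-\beta$; $\quad av,\,bw$: $\beta$ |
| $ab'wv'$ | $ab',\,v'w$: $1$; $\quad b'v',\,aw$: $1-\alpha$; $\quad av',\,b'w$: $\alpha$ |

By lemma 5.1(a) these glue to a weight $N(\alpha,\beta)$, which vanishes on $aw$, $bw$ and $b'w$. Its trace on $(a,b,b')$ is $(1-\alpha,\,1-\beta,\,\alpha+\beta)$.

On the octahedron, a function with values in $[0,1]$ and vertex sums 2 is a weight provided that its sum on each face is at most 2. The constant $\frac12$ is a strict weight. Gluing $N(\frac7{16},\frac7{16})$ to its three faces $a_ib_ib_{i+1}$ gives $Q_1$. All sums on the glued edges exceed 1, so $L$ is inscribable by lemma 5.1(b).

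Now consider two more weights on the octahedron.

- The first equals $\frac23$ on the edges of the entrance and the exit, $\frac7{15}$ on each $a_ib_i$, and $\frac15$ on each $a_ib_{i+1}$.
- The second equals $1$ on $a_1a_2$; $\frac12$ on the four edges at $a_3$; $\frac13$ on $a_1b_1$, $a_2b_3$ and $b_1b_3$; $\frac16$ on $a_1b_2$ and $a_2b_2$; and $\frac56$ on $b_1b_2$ and $b_2b_3$.

For both, all vertex sums are 2, the entrance and the exit have sum 2, and the other six faces have sum $\frac43$.

To the face $a_ib_ib_{i+1}$ glue $N(\alpha,\beta)$, where $\alpha$ and $\beta$ are the values on $a_ib_i$ and $a_ib_{i+1}$. These two edges then receive the value $0$, and $b_ib_{i+1}$ receives $\frac43-1=\frac13$. The resulting weights are $Q_2$ and $Q_3$. For $Q_2$, the values on $b_iv_i$ and $b_{i+1}v_i'$ are $1-\beta=\frac45$ and $1-\alpha=\frac8{15}$. This proves lemma 5.3. QED
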